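\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\adj}{\mathrm{adj}}

\title{Computing a Nonnegative Matrix Factorization --- Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact {\em Nonnegative Matrix Factorization} (NMF) asks whether an $n\times m$ matrix $M$ is a product $AW$ of nonnegative matrices of inner-dimension $r$. Arora, Ge, Kannan and Moitra proved that this can be solved in polynomial time for each fixed $r$, and Moitra improved the running time to $(2^r nm)^{O(r^2)}$. Both proofs depend on a normal form for factorizations.

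We give a short proof of the theorem, with Moitra's running time, that needs no normal form. It has two steps:
\begin{enumerate}
\item If $M=UV$ is a rank factorization, then $AW=M$ exactly when there are matrices $P$ and $Q$, of size at most $r\times r$, with $AP=UQ$, $PW=W$ and $QW=V$.
\item For fixed $P$ and $Q$, these equations split into one small linear program for each row of $A$ and each column of $W$. Cramer's rule turns their feasibility into a formula in the entries of $P$ and $Q$.
\end{enumerate}
As in the earlier proofs, this formula is then passed to an algorithm for the existential theory of the reals.
\end{abstract}

\section{Introduction}

An instance of Exact {\em Nonnegative Matrix Factorization} (NMF) consists of an entrywise nonnegative $n\times m$ matrix $M$ and a positive integer $r$, the {\em inner-dimension}. A solution is a pair of nonnegative matrices $A\in\R^{n\times r}$ and $W\in\R^{r\times m}$ with $AW=M$. The problem is NP-hard when $r$ is part of the input \cite{Vav}.

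Cohen and Rothblum \cite{CR} observed that NMF is decidable, because it is a system of polynomial inequalities in the $(n+m)r$ entries of the factors. The cost of solving such a system is exponential in the number of variables. Arora, Ge, Kannan and Moitra \cite{AGKM} brought this number down to $2r^22^r$. This gave their main theorem, an algorithm with running time $(nm)^{O(r^22^r)}$. They also showed that time $(nm)^{o(r)}$ would contradict the Exponential Time Hypothesis. Moitra \cite{Moi} then found a formulation with $2r^2$ variables. His running time is $(2^rnm)^{O(r^2)}$, usually quoted as $(nm)^{O(r^2)}$, and it remains the reference bound (see e.g.\ \cite{BVG}).

Both reductions work by making a few parameters {\em determine} all of $A$ and $W$. In \cite{AGKM}, a factorization is replaced by a ``proper chain'' built from lexicographically minimal bases. The resulting choices of bases are shown to form geometric partitions, and a separate algorithm enumerates those partitions. In \cite{Moi}, the two factors are updated alternately until they are ``stable''. One then guesses their ranks and some spanning rows and columns, and proves that a lexicographic selection rule recovers every remaining row and column uniquely.

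\begin{question}
Can the number of variables be reduced without singling out a special factorization?
\end{question}

\subsection{Our Results}

We show that it can, and that the proof then becomes very short. Let $L$ bound the bit length of each rational number in the input.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves Exact NMF in time
$$\poly(L)\cdot T,\qquad\text{where } T=\big(2^r(n+m)\big)^{O(r^2)}.$$
It decides whether a factorization exists and, if so, outputs one with real algebraic entries. Given $\delta\in(0,1)$, it can also output nonnegative rational matrices that are entrywise within $\delta$ of the factors of an exact solution, in time $\poly(L,\log 1/\delta)\cdot T$. For real input, the exact algorithm uses $T$ arithmetic operations and comparisons.
\end{theorem}

For $nm\ge2$ we have $T\le(nm)^{O(r^3)}$. So Theorem~\ref{thm:main} contains the theorem of \cite{AGKM}, including its statement about rational approximations. It also matches the bound of \cite{Moi} up to the constant in the exponent. The running time is not new; the contribution is the proof. Algebraic numbers in the exact output cannot be avoided \cite{CKMSW}.

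The idea is to let the parameters {\em decouple} the factors rather than determine them. We find $2r^2$ parameters such that, once they are fixed, each row of $A$ and each column of $W$ has its own linear constraints, and {\em any} solutions of these constraints multiply to $M$. There are then no ties to break, and the ranks of $A$ and $W$ play no role. The only substantial result we cite is the general solver for polynomial inequalities (Theorem~\ref{thm:etr}), which both earlier proofs also use.

Several ingredients come from earlier work. The plan of reducing to a semi-algebraic set in few variables is from \cite{AGKM}. The use of a rank factorization and pseudo-inverses is from the full-rank case in \cite{Vav,AGKM}. The use of Cramer's rule to handle exponentially many bases with shared variables is from \cite{Moi}. Our structure lemma is a linear-algebraic relative of Yannakakis' theorem relating factorizations to lifts of polyhedra \cite{Yan,GPT,GRT}, as we explain in the concluding remarks. Shitov \cite{Shi} combined such a geometric description with algorithms for the first-order theory of the reals to recognize matrices of bounded positive semidefinite rank, and that approach is also available for the nonnegative orthant. The proof here needs neither the lifting theorem nor convex duality, and it has no alternating quantifiers.

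Section~\ref{sec:simp} recalls the full-rank case, as motivation only. Section~\ref{sec:gen} contains the complete proof. As in \cite{AGKM}, subscripts select columns of a matrix and superscripts select rows.

\section{Simplicial Factorization}\label{sec:simp}

Suppose that $\rank(M)=r$, the case called {\em Simplicial Factorization} in \cite{AGKM}. Write $M=UV$ with inner-dimension $r$, ignoring signs. Every other factorization of this size has the form $A=UQ$, $W=Q^{-1}V$. So the single matrix $Q$ describes both factors, and it only remains to ask that they be nonnegative.

When $\rank(M)<r$, at least one factor has rank less than $r$, and it no longer determines the other. One can still replace the columns of $W$ by any solutions of $AW'=M$, or the rows of $A$ by any solutions of $A'W=M$. But one cannot do both at once. For example, take
$$M=(1),\qquad A=W^{\top}=(1,\ 0),\qquad A'=W'^{\top}=(1,\ 1).$$
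Then $AW=A'W=AW'=1$, while $A'W'=2$. The normal forms of \cite{AGKM,Moi} deal with this by prescribing which solutions to take. We will instead confine the columns of $W'$ to the column span of $W$. This is a linear condition, and it removes the conflict.

\section{General NMF}\label{sec:gen}

It is convenient to solve a slightly more general problem. Suppose that a closed bounded interval is prescribed for each entry of $A$ and each entry of $W$. Call a factorization $M=AW$ {\em admissible} if every entry lies in its interval. The endpoints of the intervals are part of the input.

\begin{theorem}\label{thm:box}
There is a deterministic algorithm that decides whether an admissible factorization exists, and outputs one if so, in time $\poly(L)\cdot T$. For real input it uses $T$ arithmetic operations and comparisons.
\end{theorem}

Let $d=\rank(M)$. If $d>r$ there is no factorization, so assume $d\le r$. By Gaussian elimination write $M=UV$, where $U\in\R^{n\times d}$ consists of $d$ linearly independent columns of $M$ and $V\in\R^{d\times m}$. (If $M=0$, these matrices are empty and their product is zero.)

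\subsection{General Structure Theorem: Decoupling}

\begin{lemma}[Structure Lemma]\label{lem:struct}
Matrices $A\in\R^{n\times r}$ and $W\in\R^{r\times m}$ satisfy $AW=M$ if and only if there are $P\in\R^{r\times r}$ and $Q\in\R^{d\times r}$ such that
\begin{equation}\label{eq:struct}
AP=UQ,\qquad PW=W,\qquad QW=V.
\end{equation}
\end{lemma}

\begin{proof}
(``if'') We have $AW=APW=UQW=UV=M$.

(``only if'') Let $W^+$ be the pseudo-inverse of $W$, so that $WW^+W=W$. Put $P=WW^+$ and $Q=VW^+$. Then $PW=W$ and $AP=MW^+=UQ$. Hence $UQW=APW=AW=UV$. The columns of $U$ are independent, so $QW=V$.
\end{proof}

For fixed $P$ and $Q$, each scalar equation in (\ref{eq:struct}) involves just one row of $A$ or just one column of $W$. Accordingly, we define $n+m$ polytopes in $\R^r$:
\begin{align*}
X_i(P,Q)&=\{x:\ x^{\top}P=U^iQ,\ \ x\text{ lies in the intervals for }A^i\}, && i\in[n],\\
Y_j(P,Q)&=\{x:\ Px=x,\ \ Qx=V_j,\ \ x\text{ lies in the intervals for }W_j\}, && j\in[m].
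\end{align*}
In these terms Lemma~\ref{lem:struct} gives the following.

\begin{corollary}\label{cor:poly}
An admissible factorization exists if and only if, for some $P$ and $Q$, all $n+m$ polytopes are nonempty. In that case, arbitrary points of the $X_i$ and the $Y_j$, taken as the rows of $A$ and the columns of $W$, form an admissible factorization.
\end{corollary}

\subsection{Enumerating Vertices}

Whether a polytope is nonempty can be tested by trying all candidate vertices. Given a system $Bx\le b$ in $r$ unknowns and a set $S$ of $r$ of its rows, put
$$\Delta_S=\det(B^S),\qquad y_S=\adj(B^S)\,b^S,$$
where $\adj$ denotes the adjugate matrix.

\begin{lemma}\label{lem:vertex}
A bounded set $\{x\in\R^r: Bx\le b\}$ is nonempty if and only if some $S$ satisfies
\begin{equation}\label{eq:vertex}
\Delta_S\neq0\qquad\text{and}\qquad \Delta_S\,By_S\le\Delta_S^2\,b.
\end{equation}
For any such $S$, the set contains the point $y_S/\Delta_S$.
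\end{lemma}

\begin{proof}
Condition (\ref{eq:vertex}) says that $B^S$ is invertible and that the point $(B^S)^{-1}b^S=y_S/\Delta_S$ satisfies $Bx\le b$. Conversely, a nonempty bounded polyhedron has a vertex. At a vertex some $r$ linearly independent inequalities are tight, and we take these as $S$.
\end{proof}

\subsection{Solving Systems of Polynomial Inequalities}

We use the following standard result. See \cite[Theorem 1.1]{Ren} for the decision procedure, and \cite{BPR96} and \cite[Chapter 13]{BPR06} for computing a solution.

\begin{theorem}[Renegar; Basu, Pollack and Roy]\label{thm:etr}
Let $\Phi$ be an AND/OR formula with $s$ atoms. Suppose each atom is a sign condition on a polynomial of degree at most $D$ in $k$ real variables, where $D\ge2$. One can decide deterministically whether $\Phi$ has a solution using $(sD)^{O(k)}$ arithmetic operations and comparisons. For rational coefficients of bit length at most $\tau$, this takes $\poly(\tau)(sD)^{O(k)}$ bit operations.

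Within the same bounds one can compute a solution, if one exists, and the signs of all the polynomials at it. The coordinates of the solution are given as rational functions of a specified real root of a univariate polynomial.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
The variables are the $k\le2r^2$ entries of $P$ and $Q$. Each polytope $X_i$ or $Y_j$ is defined by at most $2r$ equations and $2r$ interval bounds. So it has the form $Bx\le b$ with at most $6r$ rows, where the entries of $B$ and $b$ are affine functions of the variables. It is bounded for every value of the variables. Let
$$\Phi(P,Q)\ =\ \bigwedge_{\text{polytopes}}\ \ \bigvee_{S}\ \ \Big[\,\Delta_S\neq0\ \text{ and }\ \Delta_S\,By_S\le\Delta_S^2\,b\,\Big].$$
By Lemma~\ref{lem:vertex} and Corollary~\ref{cor:poly}, $\Phi$ has a solution exactly when an admissible factorization exists.

The formula has $s\le(n+m)\,2^{6r}(6r+1)$ atoms, each of degree at most $D=2r+1$. Expanding the determinants takes $r^{O(r^2)}$ operations per atom. For rational input, the entries of $U$ and $V$, and hence all coefficients of $\Phi$, have bit length $\poly(r,L)$. Since $(sD)^{O(k)}=\big(2^r(n+m)\big)^{O(r^2)}$, Theorem~\ref{thm:etr} decides $\Phi$ in the stated time.

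If there is a solution $(P,Q)$, the computed signs identify, for each polytope, a set $S$ that satisfies (\ref{eq:vertex}). Output $y_S/\Delta_S$ as the corresponding row of $A$ or column of $W$. By Corollary~\ref{cor:poly}, the result is an admissible factorization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be the largest entry of $M$. Any nonnegative factorization $M=\sum_tA_tW^t$ can be rescaled as follows. If $W^t=0$, set $A_t=0$. Otherwise scale $A_t$ and $W^t$ inversely so that the largest entry of $W^t$ is $1$. Then $A_t$ is entrywise at most some column of $M$. Thus a nonnegative factorization exists if and only if there is one with the entries of $A$ in $[0,\mu]$ and those of $W$ in $[0,1]$. Apply Theorem~\ref{thm:box} to these intervals.

For the rational approximation we bisect. While some interval is longer than $\delta$, replace it by its lower half if an admissible factorization still exists, and by its upper half otherwise. An admissible factorization exists after every step. The process makes $O\big((n+m)r(L+\log1/\delta)\big)$ calls to Theorem~\ref{thm:box}, with endpoints of bit length $O(L+\log1/\delta)$. At the end, output the left endpoints.
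\end{proof}

The sharper bound that \cite{AGKM} gives for the simplicial case follows from the same lemma.

\begin{corollary}
If $\rank(M)=r$, then Exact NMF can be solved in time $\poly(L)\,(nm)^{O(r^2)}$.
\end{corollary}

\begin{proof}
Here $W$ must have rank $r$, so (\ref{eq:struct}) forces $P=I$, $A=UQ$ and $W=Q^{-1}V$. Apply Theorem~\ref{thm:etr} to the system $QR=I$, $UQ\ge0$, $RV\ge0$ in the $r\times r$ matrices $Q$ and $R$. It has $O(nm)$ atoms of degree at most two.
\end{proof}

\section*{Concluding Remarks}

The Structure Lemma has a geometric reading. Suppose that (\ref{eq:struct}) holds with $A,W\ge0$, and consider the cone
$$K=\{Qw:\ w\ge0,\ Pw=w\}.$$
It is a linear image of a slice of the orthant, and it contains the columns of $V$. It also lies in $\{v:Uv\ge0\}$, because $UQw=APw=Aw\ge0$. So $K$ is the intermediate cone that appears in Yannakakis' theorem for nested pairs \cite{Yan,GPT,GRT}, and the rows of $A$ are Farkas multipliers certifying the outer containment. Working with the three equations directly avoids having to produce these multipliers by duality.

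The lemma itself makes no use of nonnegativity, which is why arbitrary interval constraints, such as prescribed zeros, come at no extra cost. Our argument does not narrow the gap between the exponent $O(r^2)$ and the conditional lower bound of \cite{AGKM}, which is linear in $r$.

\end{document}
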